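\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\St}{{\rm St}}
\newcommand{\sym}{S^{\bullet}(V)}
\newcommand{\wedg}{\wedge^{\bullet}(V)}
\newcommand{\Det}{{\rm Det}}

\begin{document}

\title[A short approach to twisted Dickson-Mui invariants]
{A short approach to twisted Dickson-Mui invariants and Steinberg
multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Wan and Wang on the parabolic
invariants and the Steinberg multiplicity of the $GL_n(q)$-module
$\sym\otimes\wedg\otimes\Det^k$, for all $q$ and $k$. The invariants
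are obtained by expanding in a basis of invariant forms with poles.
The multiplicity is obtained by pairing off the compositions of $n$,
which also gives the direct proof of an identity requested by Wan and
Wang.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $q$ be any prime power and let $V=\F_q^n$ be the natural module of
$GL_n(q)$. We write
\[
S=\sym,\qquad \Omega=\sym\otimes\wedg .
\]
A composition $I=(n_1,\ldots,n_\ell)$ of $n$ into positive parts has
partial sums $m_i=n_1+\cdots+n_i$, with $m_0=0$. Let $P_I$ be the group
of invertible block upper triangular matrices with diagonal blocks of
sizes $n_1,\ldots,n_\ell$.

The $GL_n(q)$-invariants of $S$ and of $\Omega$ were found by Dickson
\cite{D} and by Mui \cite{Mui}. The corresponding results for $P_I$ are
due to Kuhn and Mitchell \cite{KM} and, when $q$ is prime, to Minh and
T\`ung \cite{MT}. Wan and Wang \cite{WW} allowed an arbitrary $q$ and a
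twist by any power of the determinant module $\Det$. The purpose of
this paper is to give simpler proofs of their three main theorems.
(Numbered references to \cite{WW} are to the arXiv version of
September 2010.)

\subsection{}
The first two theorems describe the invariants. In all generating
functions, $t$ records the symmetric degree and $s$ the exterior
degree.

\begin{thma}
For every composition $I$ of $n$ and every $0\le k\le q-2$, the
$S^{P_I}$-module $(\Omega\otimes\Det^k)^{P_I}$ is free of rank $2^n$.
\end{thma}

We prove this in its precise form, with the same explicit basis as in
\cite{WW}; see Theorem~\ref{thm:basis}.

\begin{thmb}
For $1\le k\le q-2$, the Hilbert series of this module is
\[
H\big((\Omega\otimes\Det^k)^{P_I};t,s\big)
=t^{(q-2-k)\frac{q^n-1}{q-1}}\,
\frac{\prod_{b=0}^{n-1}(s+t^{q^b})}
{\prod_{i=1}^{\ell}\prod_{j=1}^{n_i}(1-t^{q^{m_i}-q^{m_i-j}})}.
\]
\end{thmb}

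The series for $k=0$ is given in Theorem~\ref{thm:hilb0}.

The proof in \cite{WW} starts from Mui's theorems and determinant
identities. It then uses the method of \cite{MT} to find the invariants
of a normal subgroup of $P_I$, and finally passes to $P_I$. We need
none of these steps. We embed $\Omega$ in a free $S$-module $E_n$ which
has a basis of $P_I$-invariants, so that invariance can be tested one
coefficient at a time. For $v\in V$, the exterior generator $dv$
becomes divisible by $v$ in $E_n$. Because of this, one computation
with a transvection gives all the divisibility conditions on the
coefficients that come from belonging to $\Omega$.

Several of the ingredients are known. For $GL_n(q)$ itself, simpler
treatments of Mui's invariants were given by Crabb \cite{Cr} and, for
odd $q$, by Kameko and Mimura \cite{KaM} and by Hartmann and Shepler
\cite{HS}. The first two papers use the equivariant maps
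$v\mapsto v^{q^b}$, to which our forms $\eta_{n,b}$ are dual, and
\cite{KaM} expands an invariant over the fraction field of $S$ in
Mui's elements. The transvection computation appears in
\cite[Section~3]{HS}, and also in Ou's extension \cite{Ou} of Mui's
method to subgroups of $P_I$. Our contribution is to read that
computation in a basis of $E_n$ adapted to $I$, which settles all
parabolic subgroups and all twists together.

\subsection{}
For a bi-graded $GL_n(q)$-module $N$, let $H_\St(N;t,s)$ be the Hilbert
series of ${\rm Hom}_{GL_n(q)}(\St,N)$, where $\St$ is the Steinberg
module. As $\St$ is projective and absolutely simple, this series
counts the composition factors isomorphic to $\St$.

\begin{thmc}
{\rm (1)} We have
\[
H_\St(\Omega;t,s)=t^{-n}\,
\frac{(st^{q^n-1}+t^{q^{n-1}})\prod_{b=0}^{n-2}(s+t^{q^b})}
{\prod_{i=1}^n(1-t^{q^i-1})}.
\]

{\rm (2)} For $1\le k\le q-2$, we have
\[
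H_\St(\Omega\otimes\Det^k;t,s)=t^{-n+(q-1-k)\frac{q^n-1}{q-1}}\,
\frac{\prod_{b=0}^{n-1}(s+t^{q^b})}{\prod_{i=1}^n(1-t^{q^i-1})}.
\]
\end{thmc}

For prime $q$, these formulas were proved with the Steenrod algebra by
Mitchell and Priddy \cite{MP} and by Mitchell \cite{Mi}. In \cite{WW},
Part~(2) rests on an identity from \cite{KM}. Part~(1) rests on a second
identity, which is deduced from the theorem of \cite{MP} for infinitely
many primes; a direct proof is asked for in \cite[Remark~4.2]{WW}.
A later proof of Theorem~C \cite{WW2} goes through algebraic groups,
good filtrations and the Pieri rule.

We obtain both identities from one short induction. The only
non-elementary result quoted in this paper is the general formula
\eqref{eq:curtis} of Curtis type, which is also the starting point of
\cite{KM,WW}. It is used for Theorem~C alone.

\subsection{}
Section~\ref{sec:forms} treats the polynomial invariants and constructs
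the invariant basis of $E_n$. Theorems~A and~B occupy
Section~\ref{sec:inv}, and Theorem~C occupies Section~\ref{sec:St}.


\section{Dickson-Mui invariants and forms with poles}\label{sec:forms}

We regard $V$ as the space of linear forms in
$S=\F_q[x_1,\ldots,x_n]$. The copy of $v\in V$ in $\wedge^1(V)$ is
written $dv$, and $y_j=dx_j$. Let $K$ be the fraction field of $S$, and
let $W_m$ be the span of $x_1,\ldots,x_m$. Thus $P_I$ is the stabilizer
of the flag $W_{m_1}\subset\cdots\subset W_{m_\ell}$. We put
$[m]=\{0,1,\ldots,m-1\}$. Exterior products indexed by a set are taken
in increasing order.

\subsection{The polynomial invariants}
Everything in this subsection is classical. The proofs are short, so we
include them.

For $0\le m\le n$, let
\[
A_m=\big(x_j^{q^b}\big)_{b\in[m],\,1\le j\le m},\qquad
L_m=L_m(x_1,\ldots,x_m)=\det A_m ,
\]
with $L_0=1$. If $gW_m=W_m$, then $gL_m=\det(g|_{W_m})L_m$.

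Any determinant $\det(x_j^{q^{c_i}})_{1\le i,j\le m}$ is divisible by
every nonzero $v\in W_m$, because a column operation over $\F_q$
produces the column $(v^{q^{c_i}})_i$. Now $L_m\ne0$, since its $m!$
monomials are distinct, and its degree $(q^m-1)/(q-1)$ is the number of
lines in $W_m$. Hence $L_m$ is a product of nonzero vectors, one from
each line. So for $h\in S$ and $r\ge0$,
\begin{equation}\label{eq:div}
L_m^r\mid h\iff v^r\mid h\ \text{ for all nonzero } v\in W_m .
\end{equation}
In particular, $L_m$ divides all the determinants above. Cramer's rule
therefore gives, for each $c\ge0$, polynomials
$a_{b,c}\in\F_q[x_1,\ldots,x_m]$ with
\begin{equation}\label{eq:cramer}
v^{q^c}=\sum_{b\in[m]}a_{b,c}\,v^{q^b}\qquad(v\in W_m).
\end{equation}
Taking $c=m$ and comparing roots, we find
\[
F_m(X):=\prod_{v\in W_m}(X+v)=X^{q^m}-\sum_{b\in[m]}a_{b,m}X^{q^b}.
\]
By substitution, the same product over any finite-dimensional subspace
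of $S$ involves only the powers $X^{q^b}$.

The basis in \cite{WW} is expressed through the polynomials
\[
\theta_i=L_{n_i}\big(F_{m_{i-1}}(x_{m_{i-1}+1}),\ldots,
F_{m_{i-1}}(x_{m_i})\big).
\]
For $r\in[n_i]$, replace row $m_{i-1}+r$ of $A_{m_i}$ by
$(F_{m_{i-1}}(x_j)^{q^r})_j$. This is a unitriangular row operation,
and it makes the matrix block triangular. Thus
$L_{m_i}=L_{m_{i-1}}\theta_i$, that is,
\begin{equation}\label{eq:theta}
\theta_1\cdots\theta_i=L_{m_i}.
\end{equation}

The next result will be needed only for the Hilbert series. We prove it
by the Galois argument used for Dickson's theorem in \cite{Wi}.

\begin{thm}[\cite{KM,He}]\label{thm:KM}
The algebra $S^{P_I}$ is polynomial, with Hilbert series
\[
H_I(t)=\prod_{i=1}^{\ell}\prod_{j=1}^{n_i}
\frac1{1-t^{q^{m_i}-q^{m_i-j}}}.
\]
\end{thm}

\begin{proof}
The map $F_{m_{i-1}}\colon W_{m_i}\to S$ is $\F_q$-linear and
$P_I$-equivariant, with kernel $W_{m_{i-1}}$. Its image $U_i$ is a
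$P_I$-stable space of dimension $n_i$ in degree $q^{m_{i-1}}$. Put
$G_i(X)=\prod_{u\in U_i}(X+u)$. For $1\le j\le n_i$, the coefficient of
$X^{q^{n_i-j}}$ in $G_i$ is a homogeneous invariant of degree
$q^{m_i}-q^{m_i-j}$. Let $R\subseteq S^{P_I}$ be the algebra generated
by these $n$ coefficients.

Grouping factors by cosets gives $F_{m_i}(X)=G_i(F_{m_{i-1}}(X))$, so
every $F_{m_i}$ lies in $R[X]$. As $F_n$ is monic with the elements of
$V$ as its simple roots, $S$ is integral over $R$ and $K$ is Galois over
the fraction field of $R$. By integrality the $n$ generators are
algebraically independent, so $R$ is integrally closed. An element of
the Galois group is $\F_q$-linear and preserves the root set $W_{m_i}$
of each $F_{m_i}$, so it belongs to $P_I$. Hence $S^{P_I}$ lies in the
fraction field of $R$, and being integral over $R$ it equals $R$.
\end{proof}

\subsection{Invariant forms and the elements of Mui}
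Since $A_m$ is invertible over $K$, there are unique elements
$\eta_{m,b}\in K\otimes\wedge^1(V)$, for $b\in[m]$, such that
\begin{equation}\label{eq:eta}
dv=\sum_{b\in[m]}v^{q^b}\eta_{m,b}\qquad(v\in W_m).
\end{equation}
They form a $K$-basis of $K\otimes\wedge^1(W_m)$, and $\eta_{m,b}$ has
bidegree $(-q^b,1)$. (The $\eta_{n,b}$ are the standard logarithmic
forms of the arrangement of all hyperplanes over $\F_q$, cf.\
\cite{OT}; we shall not use this.) For $B\subseteq[m]$ put
$\eta_{m,B}=\prod_{b\in B}\eta_{m,b}$, and consider the $S$-algebra
\[
E_m=\bigoplus_{B\subseteq[m]}S\,\eta_{m,B}\ \subseteq\ K\otimes\wedg .
\]

For $B\subseteq[m]$ of size $j$, Mui's element $M_{m;B}\in\Omega$ is
\[
M_{m;B}=\sum_{1\le c_1<\cdots<c_j\le m}
(-1)^{\sum_r(c_r-r)}\,\Delta_{B;c_1,\ldots,c_j}\;y_{c_1}\cdots y_{c_j},
\]
where $\Delta_{B;c_1,\ldots,c_j}$ is the minor of $A_m$ omitting the rows
in $B$ and the columns $c_1,\ldots,c_j$. This is the Laplace expansion,
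along its $j$ rows $(y_1,\ldots,y_m)$, of the divided determinant used
as the definition in \cite{Mui,WW}.

\begin{lem}\label{lem:eta}
{\rm (1)} If $gW_m=W_m$, then $g\eta_{m,B}=\eta_{m,B}$.

{\rm (2)} We have $S\otimes\wedge^\bullet(W_m)\subseteq E_m$, and
$dv\in vE_m$ for all $v\in W_m$.

{\rm (3)} We have $L_m\eta_{m,B}=\pm M_{m;B}\in\Omega$.
\end{lem}

\begin{proof}
The elements $g\eta_{m,b}$ again satisfy \eqref{eq:eta}, so uniqueness
gives (1). Part~(2) is read off from \eqref{eq:eta}. The coefficient of
$y_{c_1}\cdots y_{c_j}$ in $\eta_{m,B}$ is a $j\times j$ minor of
$A_m^{-1}$. By Jacobi's formula for the minors of an inverse matrix, it
equals
$(-1)^{\sum_rc_r+\sum_{b\in B}(b+1)}\Delta_{B;c_1,\ldots,c_j}/L_m$.
This gives (3).
\end{proof}

\subsection{An invariant basis adapted to $I$}
For $B\subseteq[n]$, let $m(B)=m_I(B)$ be the least of
$m_0,\ldots,m_\ell$ such that $B\subseteq[m(B)]$, and put
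\[
e_B=\eta_{m(B),B}.
\]
Each $e_B$ is $P_I$-invariant by Lemma~\ref{lem:eta}(1). For example,
when $I=(1,1)$ these elements are $1$, $y_1/x_1$,
$(x_1y_2-x_2y_1)/L_2$ and $y_1y_2/L_2$.

\begin{lem}\label{lem:basis}
For $0\le i\le\ell$, the $e_B$ with $B\subseteq[m_i]$ form an $S$-basis
of $E_{m_i}$.
\end{lem}

\begin{proof}
This is clear for $i=0$. Let $i\ge1$, $m=m_i$ and $m'=m_{i-1}$. For
$v\in W_{m'}$, use \eqref{eq:cramer}, with $m'$ in place of $m$, to
eliminate the powers $v^{q^c}$ with $c\ge m'$ from \eqref{eq:eta}. By
uniqueness,
\[
\eta_{m',b}=\eta_{m,b}+\sum_{c=m'}^{m-1}a_{b,c}\,\eta_{m,c}
\qquad(b\in[m']).
\]
Let $J$ be the ideal of $E_m$ generated by the $\eta_{m,c}$ with
$c\ge m'$. The display shows that $E_{m'}\subseteq E_m$ and that
$\eta_{m',B}\equiv\eta_{m,B}$ modulo $J$ for $B\subseteq[m']$. Hence
$E_m=E_{m'}\oplus J$. An $S$-basis of $J$ consists of the $\eta_{m,B}$
with $B\not\subseteq[m']$, and these are the $e_B$ with $m(B)=m$. The
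lemma follows by induction on $i$.
\end{proof}


\section{The parabolic invariants in $\Omega\otimes\Det^k$}
\label{sec:inv}

\subsection{A basis of the $P_I$-invariants}
Fix $I$ and $0\le k\le q-2$. We identify $(\Omega\otimes\Det^k)^{P_I}$
with
\[
\Omega_k=\{f\in\Omega\mid gf=\det(g)^{-k}f\ \text{ for all }g\in P_I\}.
\]
Part~(1) of the next lemma is the transvection computation mentioned in
the introduction. Part~(2) is the usual argument for relative
invariants of reflection groups \cite{Sta,N}.

\begin{lem}\label{lem:local}
Let $v\in W_{m_i}\setminus W_{m_{i-1}}$ and $f\in\Omega_k$.

{\rm (1)} We have $f\in E_{m_{i-1}}+vE_n$.

{\rm (2)} If $0\ne f\in S$, then the multiplicity of $v$ as a factor of
$f$ is congruent to $-k$ modulo $q-1$.
\end{lem}

\begin{proof}
Put $a=m_{i-1}+1$, and choose a basis $u_1,\ldots,u_n$ of $V$ with
$u_j=x_j$ for $j<a$ and $u_a=v$. Note that $P_I$ contains every
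$g\in GL_n(q)$ which fixes $W_{m_{i-1}}$ pointwise and satisfies
$(g-1)V\subseteq\F_qv$.

(1) Write $f=\sum_Cf_C\,du_C$, where $C\subseteq\{1,\ldots,n\}$,
$f_C\in S$ and $du_C=\prod_{c\in C}du_c$. Suppose that $a\notin C$ and
that $C$ contains some $j>a$. The transvection $\tau\in P_I$ which sends
$u_j$ to $u_j+v$ and fixes the other basis vectors satisfies
$\tau f=f$. For $C'=(C\setminus\{j\})\cup\{a\}$, the coefficient of
$du_{C'}$ in this equation reads
\[
\tau f_{C'}\pm\tau f_C=f_{C'}.
\]
As $\tau$ acts trivially on $S/vS$, we get $v\mid f_C$. So every term
$f_C\,du_C$ either lies in $S\otimes\wedge^\bullet(W_{m_{i-1}})$ or has
a factor $v$ or $dv$. Now apply Lemma~\ref{lem:eta}(2).

(2) Apply the element of $P_I$ which multiplies $v$ by a generator of
$\F_q^\times$ and fixes the other basis vectors. It shows that the
exponent of $v$ is congruent to $-k$ in every monomial in
$u_1,\ldots,u_n$ that occurs in $f$.
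\end{proof}

For $B\subseteq[n]$, put
\[
\lambda_B=\begin{cases}
L_{m(B)}^{q-1}&\text{if }k=0,\\[2pt]
L_n^{q-1-k}&\text{if }1\le k\le q-2.
\end{cases}
\]
In both cases $\lambda_B$ lies in $S\cap\Omega_k$ and is divisible by
$L_{m(B)}$. The following is \cite[Theorem~3.1]{WW}, and it contains
Theorem~A.

\begin{thm}\label{thm:basis}
The $2^n$ elements $\lambda_Be_B$, for $B\subseteq[n]$, form a basis of
$(\Omega\otimes\Det^k)^{P_I}$ over $S^{P_I}$. Up to sign, they are as
follows, where $1\le i\le\ell$ and $B$ runs over the subsets of $[m_i]$
not contained in $[m_{i-1}]$.

{\rm (1)} For $k=0$: the elements $1$ and
$M_{m_i;B}(\theta_1\cdots\theta_i)^{q-2}$.

{\rm (2)} For $1\le k\le q-2$: the elements
$(\theta_1\cdots\theta_\ell)^{q-1-k}$ and
\[
M_{m_i;B}\,(\theta_1\cdots\theta_i)^{q-2-k}
(\theta_{i+1}\cdots\theta_\ell)^{q-1-k}.
\]
\end{thm}

\begin{proof}
The explicit expressions follow from Lemma~\ref{lem:eta}(3) and
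\eqref{eq:theta}. In particular $\lambda_Be_B\in\Omega$, and as $e_B$
is invariant, $\lambda_Be_B\in\Omega_k$. These elements are linearly
independent over $S$ by Lemma~\ref{lem:basis}.

Let $f\in\Omega_k$. Since $\Omega\subseteq E_n$, we can write
$f=\sum_Bh_Be_B$ with unique $h_B\in S$. The $e_B$ are invariant, so
each $h_B$ lies in $\Omega_k$. It suffices to show that $\lambda_B$
divides each nonzero $h_B$, for the quotient is then $P_I$-invariant.

Suppose $k\ge1$. By Lemma~\ref{lem:local}(2), every nonzero $v\in V$
divides $h_B$ at least $q-1-k$ times. Hence $\lambda_B\mid h_B$ by
\eqref{eq:div}.

Suppose $k=0$. Let $0\ne v\in W_{m(B)}$, say
$v\in W_{m_i}\setminus W_{m_{i-1}}$. Then $m_{i-1}<m(B)$, so
$B\not\subseteq[m_{i-1}]$. By Lemma~\ref{lem:basis}, the coefficient of
$e_B$ vanishes on $E_{m_{i-1}}$. Thus $v\mid h_B$ by
Lemma~\ref{lem:local}(1), and then $v^{q-1}\mid h_B$ by
Lemma~\ref{lem:local}(2). Again $\lambda_B\mid h_B$ by \eqref{eq:div}.
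\end{proof}

\begin{rem}
Let $K_I\subseteq P_I$ be the subgroup whose diagonal blocks all have
determinant $1$. The proof of Lemma~\ref{lem:local}(1) uses only
transvections, which lie in $K_I$. So for $f\in\Omega^{K_I}$ the argument
above gives $L_{m(B)}\mid h_B$, and the elements $M_{m(B);B}$ form a
basis of $\Omega^{K_I}$ over $S^{K_I}$. This result, an input to the
proof in \cite{WW}, is thus a by-product here. The cases $I=(n)$ and
$I=(1,\ldots,1)$ are Mui's bases for $SL_n(q)$ and for the
unitriangular group.
\end{rem}

\subsection{The Hilbert series of the $P_I$-invariants}
Put $\Pi_m=\prod_{b\in[m]}(1+st^{-q^b})$. The untwisted companion of
Theorem~B is the following \cite[Theorem~3.3]{WW}.

\begin{thm}\label{thm:hilb0}
The Hilbert series of $\Omega^{P_I}$ is
\[
H_I(t)\Big(1-t^{q^{m_1}-1}
+\sum_{i=1}^{\ell-1}\big(t^{q^{m_i}-1}-t^{q^{m_{i+1}}-1}\big)\Pi_{m_i}
+t^{q^n-1}\Pi_n\Big).
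\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:hilb0} and Theorem~B]
Theorems~\ref{thm:KM} and~\ref{thm:basis} give
\begin{equation}\label{eq:hilb}
H\big((\Omega\otimes\Det^k)^{P_I};t,s\big)
=H_I(t)\sum_{B\subseteq[n]}t^{\deg\lambda_B}\prod_{b\in B}st^{-q^b}.
\end{equation}
For $k\ge1$ the sum is $t^{(q-1-k)\frac{q^n-1}{q-1}}\Pi_n$, and
Theorem~B follows because
$t^{\frac{q^n-1}{q-1}}\Pi_n=\prod_{b\in[n]}(s+t^{q^b})$. For $k=0$ we
have $\deg\lambda_B=q^{m(B)}-1$. Grouped by the value of $m(B)$, the sum
is
\[
1+\sum_{i=1}^{\ell}t^{q^{m_i}-1}\big(\Pi_{m_i}-\Pi_{m_{i-1}}\big),
\]
and collecting the coefficient of each $\Pi_{m_i}$ gives
Theorem~\ref{thm:hilb0}.
\end{proof}


\section{The Steinberg multiplicity in $\Omega\otimes\Det^k$}
\label{sec:St}

We use the modular form \cite[Corollary~1.3]{KM} of a theorem of Curtis
\cite{Cu}. It states that every finite-dimensional $GL_n(q)$-module $N$
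over $\F_q$ satisfies
\begin{equation}\label{eq:curtis}
\dim{\rm Hom}_{GL_n(q)}(\St,N)=\sum_I(-1)^{n-\ell(I)}\dim N^{P_I}.
\end{equation}
Here and below, $I$ runs over all compositions of $n$, and $\ell(I)$ is
the number of parts.

For $b\in[n]$ we abbreviate $m_I(\{b\})$ to $m_I(b)$; this is the least
partial sum of $I$ greater than $b$. Given distinct elements
$z_0,\ldots,z_n$ of a field, put
\[
w_I=w_I(z_0,\ldots,z_n)
=(-1)^{n-\ell(I)}\prod_{b=0}^{n-1}\frac1{z_b-z_{m_I(b)}}.
\]

\begin{lem}\label{lem:pair}
For $n\ge1$ we have
\begin{align}
\sum_Iw_I&=\prod_{i=1}^n\frac1{z_0-z_i},\label{eq:id1}\\
\sum_I\big(z_0-z_{m_I(c)}\big)\,w_I&=0\qquad(0\le c\le n-2).
\label{eq:id2}
\end{align}
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. For $n\ge2$, the
compositions of $n$ fall into pairs
\[
I=(m,n_2,\ldots,n_\ell),\qquad I^+=(1,m-1,n_2,\ldots,n_\ell)
\qquad(m\ge2),
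\]
one for each composition $I^-=(m-1,n_2,\ldots,n_\ell)$ of $n-1$. For
$b\ge1$ we have
\begin{equation}\label{eq:shift}
m_I(b)=m_{I^+}(b)=m_{I^-}(b-1)+1.
\end{equation}
Since $m_I(0)=m_I(1)=m$ and $m_{I^+}(0)=1$, it follows that
\begin{equation}\label{eq:pair}
w_{I^+}=-\frac{z_0-z_m}{z_0-z_1}\,w_I,\qquad
w_{I^-}(z_0,z_2,\ldots,z_n)=(z_m-z_1)\,w_I .
\end{equation}
Therefore
\[
w_I+w_{I^+}=\frac1{z_0-z_1}\,w_{I^-}(z_0,z_2,\ldots,z_n).
\]
Summing over the pairs gives \eqref{eq:id1} by induction. In view of
\eqref{eq:shift}, the same relation reduces \eqref{eq:id2} for $(n,c)$
to \eqref{eq:id2} for $(n-1,c-1)$ when $c\ge1$. When $c=0$, the terms of
$I$ and $I^+$ in \eqref{eq:id2} cancel, by the first equation in
\eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Take $z_b=t^{q^b}$ in $\mathbb Q(t)$. Then
$H_I(t)=\prod_{b\in[n]}(1-z_{m_I(b)}/z_b)^{-1}$, so that
\[
(-1)^{n-\ell(I)}H_I(t)=z_0\cdots z_{n-1}\,w_I .
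\]
By \eqref{eq:id1},
\[
w:=\sum_Iw_I=\frac{t^{-n}}{\prod_{i=1}^n(1-t^{q^i-1})}.
\]
The series in Theorem~B depends on $I$ only through the factor
$H_I(t)$. So \eqref{eq:curtis} replaces this factor by
$z_0\cdots z_{n-1}w=t^{\frac{q^n-1}{q-1}}w$, which proves Part~(2).

For $k=0$ we have $t^{\deg\lambda_B}=z_{m_I(B)}/z_0$. Hence
\eqref{eq:hilb} and \eqref{eq:curtis} give
\[
H_\St(\Omega;t,s)=\sum_{B\subseteq[n]}s^{|B|}
\Big(\prod_{b\in[n]\setminus B}z_b\Big)
\sum_I\frac{z_{m_I(B)}}{z_0}\,w_I .
\]
If $n-1\in B$, then $m_I(B)=n$ for all $I$, and the inner sum is
$wz_n/z_0$. If $n-1\notin B$, the inner sum is $w$. This is clear for
$B=\emptyset$, and otherwise it is \eqref{eq:id2} with $c=\max B$. We
conclude that
\[
H_\St(\Omega;t,s)
=w\,\Big(s\,\frac{z_n}{z_0}+z_{n-1}\Big)\prod_{b=0}^{n-2}(s+z_b),
\]
which is Part~(1).
\end{proof}

\begin{rem}
At $z_b=t^{q^b}$, the identity \eqref{eq:id1} is that of Kuhn and
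Mitchell \cite{KM}, and we claim no novelty for it or for its proof.
Reiner and Stanton \cite{RS} generalized it, likewise treating the
$t^{q^b}$ as independent variables. The additional identity
\eqref{eq:id2} is what handles $k=0$. With it, the last computation
evaluates the alternating sum of the series in Theorem~\ref{thm:hilb0}
without any representation theory, and so proves \cite[(4.3)]{WW}
directly.
\end{rem}


\end{document}
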